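# A one-page proof of dimension-free Sinkhorn convergence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kun He proved that, for well-bounded costs, the Sinkhorn–Knopp algorithm reaches marginal error $\varepsilon$ in $O(\log n+\log(1/\varepsilon))$ iterations, and in $O(\log(1/\varepsilon))$ iterations after pre-scaling, however large the extreme costs are. We give a self-contained one-page proof. Relative to the exact scaling, each iteration takes averages and then reciprocals. Averaging contracts the quantity $\max/\min-1$, and taking reciprocals preserves it. The proof also improves He's prefactor from $e^{14\tau}\kappa^{-6}$ to $e^{3\tau}\kappa^{-2}$.

## 1. The theorem

Let $u\in\mathbb R^m_{>0}$ and $v\in\mathbb R^n_{>0}$ be probability vectors. For a vector or matrix $z$, write $z(S)$ for the sum of its entries over an index set $S$. Quotients and powers of vectors are taken entrywise.

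The Sinkhorn–Knopp algorithm (SK) first rescales the rows of its input to have sums $u$, which gives $A^{(0)}$. For odd $k$, it obtains $A^{(k)}$ by rescaling the columns of $A^{(k-1)}$ to have sums $v$. For even $k$, it rescales the rows again. With $r(A)$ and $c(A)$ the vectors of row and column sums, put
$$\operatorname{err}(A)=\|r(A)-u\|_1+\|c(A)-v\|_1 .$$

Let $K\in[0,1]^{m\times n}$ and $\rho,\kappa\in(0,1]$. Call the pair $(i,j)$ *good* if $K_{ij}\ge\rho$, and set
$$J_i=\{j:(i,j)\text{ is good}\},\qquad I_j=\{i:(i,j)\text{ is good}\}.$$
The hypothesis is that, for some $\gamma$ and $\gamma'$,
$$v(J_i)\ge\gamma\ \text{ for all } i,\qquad u(I_j)\ge\gamma'\ \text{ for all } j,\qquad \gamma+\gamma'\ge1+\kappa. \tag{D}$$
This forces $\gamma,\gamma'\in[\kappa,1]$, so $K$ has no zero row or column.

Condition (D) covers both settings of He [1].

- If the nonnegative cost matrix $\eta C$ is $(\tau,\kappa)$-well-bounded, take $K=\exp(-\eta C)$ and $\rho=e^{-\tau}$.
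- If a nonnegative matrix $B$ is at least $(\gamma,\gamma',\rho)$-dense with $\gamma+\gamma'>1$, take $K=B/\max_{i,j}B_{ij}$ and $\kappa=\gamma+\gamma'-1$.

**Theorem 1.** Assume (D). Let $w\in\mathbb R^n_{>0}$, run SK on $K\operatorname{diag}(w)$, and put $M=\max_i(Kw)_i/\min_i(Kw)_i$. Then for every $k\ge1$,
$$\operatorname{err}(A^{(k)})\le\frac{M}{\rho^2\kappa}\,\exp\!\big(-\rho^3\kappa^2(k-2)\big).$$

**Corollary 2 (He's main theorem, with smaller exponents).** Assume (D) and let $0<\varepsilon\le1$. Then $\operatorname{err}(A^{(k)})\le\varepsilon$ in each of the following cases.

(a) The input is $K$, and
$$k\ge2+\rho^{-3}\kappa^{-2}\log\frac{n}{\rho^3\kappa\,\varepsilon}.$$

(b) The input is $\operatorname{diag}(u)K\operatorname{diag}(v)$, and
$$k\ge2+\rho^{-3}\kappa^{-2}\log\frac{1}{\rho^3\kappa^2\varepsilon}.$$

*Proof.* For (a), take $w=\mathbf 1$. Then $\rho\le(Kw)_i\le n$, so $M\le n/\rho$. For (b), the first row normalization erases the factor $\operatorname{diag}(u)$, so take $w=v$. Then $\rho\kappa\le(Kw)_i\le1$, so $M\le1/(\rho\kappa)$. ∎

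### Previous results

He [1] proved (a) and (b) with $O(\rho^{-14}\kappa^{-6})$ in place of $\rho^{-3}\kappa^{-2}$. These are Theorems 1.1 and 1.2 of [1] for optimal transport, and Theorems 1.4 and 1.9 for matrix scaling. They extend the result of [2] for square matrices with uniform marginals. The proof in [1] has four parts:

- a discretization that reduces to a large square instance;
- a permanent argument that bounds an initial phase;
- structural stability estimates for nearly balanced iterates;
- a contraction argument for the final phase.

More recently, He [3] proved a global convergence bound for doubly stochastic scaling in terms of the size of the scaling factors and the spectral gap of the limit. Combined with a vertex-expansion argument, it gives a second proof of the square, uniform-marginal case with $\gamma=\gamma'>1/2$.

Earlier spectral analyses include Knight [4] and Gao, Qu, Ye and Udell [5]. The Hilbert-metric rate of Franklin and Lorenz [6] depends on the extreme cross-ratios of $K$, which (D) does not control.

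### What is new

The contribution is the proof in Section 2. It treats rectangular matrices, arbitrary marginals, zero entries and both initializations together. It uses no discretization, permanents, spectral theory or expansion, and it has only one phase. The saving comes from estimating the entries of one fixed matrix, the exact scaling, and tracking a quantity that contracts however far the iterate is from that matrix.

The ingredients have precedents. The rectangle count in Step 1 is applied to the iterates in [1, 2], following Huber and Law [7]. Writing SK relative to the exact scaling is standard in local analyses and is used globally in [3]. The overlap estimate in Step 2 is the classical one of Doeblin and Dobrushin [8]. The quantity $H$ is $e^{d}-1$, where $d$ is Hilbert's projective distance to the constant vector.

Sections 3 and 4 are complements, and Theorem 1 does not depend on them. Section 3 improves the prefactor further, to $O(\rho^{-3/2}\kappa^{-1})$. Section 4 gives a short proof of the lower-bound half of He's phase transition. We do not revisit the tightness examples of [1].

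## 2. Proof of Theorem 1

**Step 0. The exact scaling.** We may assume that $K$ is positive. Indeed, replacing its zeros by $\delta\in(0,\rho)$ preserves (D). For fixed $k$, both $A^{(k)}$ and $M$ are continuous at $\delta=0$, because no row or column sum vanishes.

By Sinkhorn's theorem [9], there are then positive vectors $x,y$ such that
$$P_{ij}=x_iK_{ij}y_j$$
has row sums $u$ and column sums $v$.

(For completeness: the function $\sum_iu_i\log(Ky)_i-\sum_jv_j\log y_j$ is scale invariant and tends to $+\infty$ at the boundary of the simplex, so it has a positive minimizer $y$. Put $x=u/(Ky)$. The row sums are then $u$, and vanishing of the gradient says that the column sums are $v$.)

**Step 1. Good entries of $P$ are large.** Since $P$ is a probability distribution with marginals $u$ and $v$,
$$P(I_j\times J_i)\ge u(I_j)+v(J_i)-1\ge\kappa\qquad\text{for all } i,j. \tag{1}$$
Keeping only the good entries of row $i$ and of column $j$ gives $u_i\ge\rho\,x_i\,y(J_i)$ and $v_j\ge\rho\,y_j\,x(I_j)$. Since $K\le1$, we also have $x(I_j)\,y(J_i)\ge P(I_j\times J_i)\ge\kappa$. Hence
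$$u_iv_j\ge\rho^2\kappa\,x_iy_j\qquad\text{for all } i,j. \tag{2}$$

Let $X=\sum_ix_i$ and $Y=\sum_jy_j$. Summing (2) gives $1\ge\rho^2\kappa XY$. Using $K\le1$ again, we have $u_i\le x_iY$ and $v_j\le Xy_j$, so
$$x_iy_j\ge\frac{u_iv_j}{XY}\ge\rho^2\kappa\,u_iv_j. \tag{3}$$
Thus $P_{ij}\ge\theta\,u_iv_j$ for every good pair, where $\theta=\rho^3\kappa$.

**Step 2. Contraction.** Define the stochastic matrices
$$Q_{ij}=P_{ij}/u_i,\qquad Q^*_{ji}=P_{ij}/v_j .$$
The input and all the iterates have the form $(a_iP_{ij}b_j)$, with $b=w/y$ at the start. A row step sets $a=1/(Qb)$, and a column step sets $b=1/(Q^*a)$. Let $z^{(k)}$ be the vector set at step $k$. For a positive vector $z$, put
$$H(z)=\frac{\max z}{\min z}-1=\frac{\max z-\min z}{\min z}.$$
The first expression shows that $H(1/z)=H(z)$.

By Step 1, any two rows $i,i'$ of $Q$ are both at least $\theta v_j$ at each $j\in J_i\cap J_{i'}$. This set has $v$-mass at least $(2\gamma-1)_+$, where $t_+=\max(t,0)$. The common part cancels in $(Qb)_i-(Qb)_{i'}$ and leaves two nonnegative weight vectors of equal mass, at most $1-\theta(2\gamma-1)_+$. Therefore
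$$\max Qb-\min Qb\le\big(1-\theta(2\gamma-1)_+\big)(\max b-\min b).$$
Since $\min Qb\ge\min b$, it follows that
$$H\big(1/(Qb)\big)=H(Qb)\le\big(1-\theta(2\gamma-1)_+\big)H(b).$$
The same holds for $Q^*$ with $\gamma'$ in place of $\gamma$. As $(2\gamma-1)+(2\gamma'-1)\ge2\kappa$, we obtain
$$H(z^{(k+1)})\le H(z^{(k)}),\qquad H(z^{(k+2)})\le e^{-2\theta\kappa}H(z^{(k)}). \tag{4}$$

**Step 3. The initial value and the error.** We have $z^{(0)}_i=u_i/\big(x_i(Kw)_i\big)$. Summing (2) over $j$ gives $u_i/x_i\ge\rho^2\kappa Y$, and we saw that $u_i/x_i\le Y$. Hence
$$1+H(z^{(0)})\le\frac{M}{\rho^2\kappa}. \tag{5}$$

For $k\ge1$, the ratio $A^{(k)}_{ij}/P_{ij}=a_ib_j$ is an entry of $z^{(k-1)}$ divided by an average of entries of $z^{(k-1)}$. It therefore differs from $1$ by at most $H(z^{(k-1)})$. One marginal of $A^{(k)}$ is exact, so (4) and (5) give
$$\operatorname{err}(A^{(k)})\le\sum_{i,j}\big|A^{(k)}_{ij}-P_{ij}\big|\le H(z^{(k-1)})\le\frac{M}{\rho^2\kappa}\,e^{-\theta\kappa(k-2)}.\qquad\blacksquare$$

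This completes the proof of the main theorem.

**Remark 3.** The bounds (2) and (3) are uniform in $\delta$. As $\delta\to0$, the matrices $(x_iy_j)$ therefore have a positive rank-one limit point. So every $K$ satisfying (D) has an exact scaling $P$, and Steps 1–3 apply to it directly. In particular, the bound of Theorem 1 also holds for the relative error $|A^{(k)}_{ij}/P_{ij}-1|$ of each nonzero entry.

## 3. Complement: a better exponent

**Theorem 4.** In the setting of Theorem 1, for every $k\ge1$,
$$\operatorname{err}(A^{(k)})\le\frac{M}{\rho^2\kappa}\exp\!\Big(-\frac{\rho^{3/2}\kappa\,(k-2)}{328}\Big).$$
Hence Corollary 2 holds with $328\,\rho^{-3/2}\kappa^{-1}$ in place of $\rho^{-3}\kappa^{-2}$.

We combine a new spectral gap estimate with the potential of [3]. Keep the notation of Section 2. Write $\langle\cdot\rangle$ for the mean under $u$ or $v$, as appropriate. The operators $Q:L^2(v)\to L^2(u)$ and $Q^*$ are adjoint and preserve means. Let $s\in[0,1]$ be their common norm on mean-zero vectors.

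**Lemma 5.** Under (D), $1-s^2\ge\rho^{3/2}\kappa/41$.

*Proof.* We may assume $s>0$ and, by transposing, $\gamma\ge\gamma'$. Choose mean-zero unit vectors $f\in L^2(u)$ and $g\in L^2(v)$ with $Qg=sf$ and $Q^*f=sg$. Put
$$d_{ij}=f_i-g_j,\qquad \alpha_i=\sum_jQ_{ij}d_{ij}^2,\qquad \beta_j=\sum_iQ^*_{ji}d_{ij}^2,\qquad t_{ij}=\frac{x_iy_j}{u_iv_j}.$$
Then
$$E:=\sum_{i,j}P_{ij}d_{ij}^2=\langle\alpha\rangle=\langle\beta\rangle=2(1-s).$$
For rows $i,p$ and columns $j,q$, we have $Q_{iq}Q^*_{jp}=t_{ij}K_{iq}K_{pj}\,x_py_q$. Consequently
$$Q_{iq}Q^*_{jp}\ge\rho^2t_{ij}P_{pq}\quad\text{for }(p,q)\in I_j\times J_i, \tag{6}$$
$$Q_{iq}Q^*_{jp}\le t_{ij}t_{pq}u_pv_q\quad\text{for all }(p,q). \tag{7}$$

The identity $d_{ij}=d_{iq}+d_{pj}-d_{pq}$ gives $d_{ij}^2\le3(d_{iq}^2+d_{pj}^2+d_{pq}^2)$. Multiply by $P_{pq}$ and sum over $I_j\times J_i$. By (1) and (6),
$$\kappa\,d_{ij}^2\le3E+\frac{3(\alpha_i+\beta_j)}{\rho^2t_{ij}}\qquad\text{for all } i,j. \tag{8}$$
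Next, $\sum_{p,q}Q_{iq}Q^*_{jp}d_{pq}=-s\,d_{ij}$. Apply Jensen's inequality, then (8) at $(p,q)$, and then (7). This gives
$$\kappa s^2d_{ij}^2\le3E+6E\,t_{ij}/\rho^2. \tag{9}$$

Let $(i,j)$ be good. If $t_{ij}\le\sqrt\rho$, then (9) gives $\rho^{3/2}d_{ij}^2\le9E/(\kappa s^2)$. Otherwise $Q_{ij}/v_j=t_{ij}K_{ij}\ge\rho^{3/2}$. In both cases,
$$\rho^{3/2}d_{ij}^2\le\frac{9E}{\kappa s^2}+\frac{Q_{ij}}{v_j}\,d_{ij}^2 .$$
Now average $(f_i-f_{i'})^2\le2d_{ij}^2+2d_{i'j}^2$ over $j\in J_i\cap J_{i'}$, with weights proportional to $v_j$. This set has mass at least $2\gamma-1\ge\kappa$, so
$$\rho^{3/2}\kappa\,(f_i-f_{i'})^2\le36E/s^2+2\alpha_i+2\alpha_{i'} .$$
Averaging with weights $u_iu_{i'}$ gives $2\rho^{3/2}\kappa\le40E/s^2$. Thus $\rho^{3/2}\kappa s^2\le40(1-s)\le40(1-s^2)$. Adding $\rho^{3/2}\kappa(1-s^2)\le1-s^2$ proves the lemma. ∎

*Proof of Theorem 4.* The contraction (10) below is He's [3]. We reproduce the argument with general weights. Let
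$$\Phi(z)=\langle z^2\rangle\langle z^{-2}\rangle-1 .$$
Two SK steps send a vector $z$ indexed by rows to $z'=1/Q(1/Q^*z)$. With $T=QQ^*$, Jensen's inequality gives $z'\le Tz$ and $1/z'\le T(1/z)$. Put $\lambda=s^4$. Every vector $h$ satisfies $\langle(Th)^2\rangle\le\lambda\langle h^2\rangle+(1-\lambda)\langle h\rangle^2$. Multiplying these bounds for $h=z$ and $h=1/z$ gives
$$\Phi(z')+1\le\lambda\big(\Phi(z)+1\big)+(1-\lambda)\langle z\rangle^2\langle z^{-1}\rangle^2-\lambda(1-\lambda)\operatorname{Var}(z)\operatorname{Var}(1/z).$$
Let $L=\log(z_i/z_{i'})$, with $i,i'$ drawn independently from $u$. Then
$$\langle z\rangle^2\langle z^{-1}\rangle^2=(\mathbb E\cosh L)^2\le\mathbb E\cosh^2L=1+\Phi(z)/2 .$$
Together with Lemma 5, this yields
$$\Phi(z')\le\frac{1+s^4}{2}\,\Phi(z)\le e^{-\rho^{3/2}\kappa/82}\,\Phi(z). \tag{10}$$

To bound the error, let $z=z^{(k-1)}$ be indexed by rows and put $h=Q^*z$. By Cauchy–Schwarz,
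$$\operatorname{err}(A^{(k)})^2\le\Big(\sum_{i,j}P_{ij}\frac{|z_i-h_j|}{h_j}\Big)^2\le\big(\langle z^2\rangle-\langle h^2\rangle\big)\langle h^{-2}\rangle\le\Phi(z).$$
The last step uses $\langle h^{-2}\rangle\le\langle z^{-2}\rangle$ and $\langle h^2\rangle\langle h^{-2}\rangle\ge1$.

Both this bound and (10) hold symmetrically for vectors indexed by columns. Finally, $\Phi\le(1+H)^2$, so (4) and (5) bound $\Phi(z^{(0)})$ and $\Phi(z^{(1)})$ by $M^2/(\rho^2\kappa)^2$. Apply (10) $\lfloor(k-1)/2\rfloor$ times and take square roots. ∎

**Lemma 5 is sharp up to the constant.** Let $\kappa\le1/4$ and $\omega=(1-\kappa)/2$, and take
$$u=v=(\omega,\kappa,\omega),\qquad K=\begin{pmatrix}1&\rho&0\\ \rho&1&1\\ 0&1&\rho\end{pmatrix}.$$
Then (D) holds. The marginal constraints give
$$P_{12}=P_{21},\qquad P_{23}=P_{32}\le\kappa,\qquad P_{11}\le\omega,\qquad P_{33}\ge\omega-\kappa\ge\omega/3 .$$
Since $P$ is a scaling of $K$, we have $P_{12}P_{21}P_{33}=\rho^3P_{11}P_{23}P_{32}$. Hence $P_{12}\le2\rho^{3/2}\kappa$. Testing $Q$ on the centered indicator of the first index gives $s\ge1-P_{12}/(\omega(1-\omega))$. As $\omega(1-\omega)\ge15/64$, we get $1-s^2\le18\rho^{3/2}\kappa$.

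The derivative of a full SK cycle at its fixed point is $QQ^*$, so $s^2$ is the local contraction factor (compare [4]). In this sense the order $\rho^{3/2}\kappa$ is optimal.

## 4. Complement: below the threshold

Suppose $\gamma,\gamma'>0$ and $\Delta:=1-\gamma-\gamma'>0$. If $(\gamma,\gamma')$ is feasible in the sense of [1], there are a row set $I$ and a column set $J$ with $u(I)=1-\gamma'$ and $v(J)=1-\gamma$.

For $\nu\in(0,1)$, let $K$ equal $\nu$ on $I\times J$ and $1$ elsewhere. This matrix is $(\gamma,\gamma',1)$-dense. It is positive, hence scalable. After each row is divided by its sum, the ratio of its smallest to its largest entry is $\nu$.

**Proposition 6.** Run SK on this $K$, and put $\sigma=\min(\gamma,\gamma')$. If $\operatorname{err}(A^{(k)})\le\Delta/2$, then
$$k\ge\frac{\log\big(\Delta/(2n\nu)\big)}{\log(1/\sigma)}.$$

*Proof.* Let $\mu_k=A^{(k)}(I\times J)$. As in (1), the assumed error bound forces $\mu_k\ge\Delta/2$. It suffices to prove that $\mu_k\le n\nu\sigma^{-k}$ for all $k$.

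The rows of $K$ in $I$ have a common sum $R$, with $\max(1,n\nu)\le R\le n$. The other rows have sum $n$. Hence $\mu_0\le n\nu$. Every column sum of $A^{(0)}$ is at least $\gamma'/n$, so $\mu_1\le n\nu/\gamma'\le n\nu/\sigma$.

In each column $j$, the quantity $A^{(0)}_{ij}/u_i$ is constant on $I$ and constant on $I^c$. It is largest on $I$ when $j\notin J$, and largest on $I^c$ when $j\in J$. Dividing it by its $u$-average gives $A^{(1)}_{ij}/(u_iv_j)$. Each of $I,I^c,J,J^c$ has mass at least $\sigma$. So this ratio is at most $1/\sigma$ everywhere, and at least $1$ on $I\times J^c$ and on $I^c\times J$. It follows that $r_i(A^{(1)})/u_i\in[\sigma,1/\sigma]$ for every $i$.

After each later normalization, the ratios of the unnormalized marginal to its target are averages of the reciprocals of the previous such ratios. They therefore stay in $[\sigma,1/\sigma]$. So each later step multiplies every entry by at most $1/\sigma$. ∎

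Given $\varepsilon<\Delta/2$, choose $\nu\le\min\{e^{-n/\varepsilon},\ \varepsilon\Delta^2/(4n^2)\}$. Reaching error $\varepsilon$ then takes at least
$$\frac{\log(1/\nu)+\log(1/\varepsilon)}{2\log(1/\sigma)}=\Omega_{\gamma,\gamma'}(n/\varepsilon)$$
iterations. This is the subcritical lower bound of [1, Theorem 1.6].
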